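\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Herm}{{\rm Herm}}
\newcommand{\U}{{\rm U}}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Ginzburg-Weinstein linearization via Cauchy's theorem]{Connection matrices, Gelfand-Zeitlin systems and Ginzburg-Weinstein linearization via Cauchy's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2017, Xu showed that a product of connection matrices of linear differential equations defines a Poisson diffeomorphism from ${\rm u}(n)^*$ to $\U(n)^*$ which matches the two Gelfand-Zeitlin systems. We give a short and elementary proof of this theorem. It rests on one two-form, an integral over a half circle, which is independent of the radius by Cauchy's theorem. Comparing large and small radii lowers the rank by one, and the theorem follows by induction.
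\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}
By a theorem of Ginzburg and Weinstein \cite{GW}, the dual Poisson Lie group $\U(n)^*$ is isomorphic, as a Poisson manifold, to its linearization ${\rm u}(n)^*$. Each of the two spaces has a Gelfand-Zeitlin integrable system, due to Guillemin-Sternberg \cite{GS} for ${\rm u}(n)^*$ and to Flaschka-Ratiu \cite{FR} for $\U(n)^*$. Alekseev-Meinrenken \cite{AM} found an isomorphism which carries one system to the other.

Another source of Ginzburg-Weinstein isomorphisms is the Stokes phenomenon. Boalch \cite{B1} obtained them from the monodromy of the equation
\begin{equation}\label{ode}
\frac{dF}{dz}=\Big(\frac{\lambda}{z^2}+\frac{1}{2\pi i}\frac{A}{z}\Big)F,
\end{equation}
where $\lambda$ is a fixed diagonal matrix with distinct eigenvalues. Xu \cite{Xu1} then discovered that a chain of such equations, with $\lambda$ having repeated eigenvalues, produces an isomorphism compatible with the Gelfand-Zeitlin systems. In this paper we give a direct proof of Xu's theorem.

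\subsection*{Connection maps and Gelfand-Zeitlin systems}
Write $\Herm(n)$ for the Hermitian $n\times n$ matrices, $\Herm^+(n)$ for the positive definite ones, and $A^{(k)}$ for the upper left $k\times k$ corner of $A$.

For $2\le k\le n$, consider \eqref{ode} with $A\in\Herm(k)$ and $\lambda=\lambda_k=\diag(a_k,\dots,a_k,b_k)$, where $a_k\ne b_k$. Rotate the coordinate $z$ so that $a_k-b_k\in i\R_{>0}$. The right half-plane is then a Stokes sector, on which we use the principal branch of $\log z$. There are canonical solutions
\[
F_0\sim e^{-\lambda_k/z}z^{B/2\pi i}\quad(z\to0),\qquad F_\infty\sim z^{A/2\pi i}\quad(z\to\infty)
\]
on this sector, where $B=A^{(k-1)}\oplus A_{kk}$. The connection matrix $C_k(A)\in\U(k)$ is defined by $F_\infty=F_0\,C_k(A)$. In rank one, $C_1=1$. Embed $\U(k)$ in the upper left corner of $\U(n)$, and put
\begin{equation}\label{Gamma}
C(A)=C_1(A^{(1)})\cdots C_n(A^{(n)}),\qquad \Gamma(A)=C(A)\,e^A\,C(A)^{-1}.
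\end{equation}

\begin{thm}[{\cite[Theorem 1.1]{Xu1}}]\label{main}
For every choice of the $\lambda_k$, the map
\[
\Gamma\colon\Herm(n)\cong{\rm u}(n)^*\longrightarrow\Herm^+(n)\cong\U(n)^*
\]
is a Poisson diffeomorphism. It intertwines the Gelfand-Zeitlin maps and the Gelfand-Zeitlin torus actions.
\end{thm}

The identifications are recalled in Section \ref{sec:poisson}. Remarks \ref{conv1} and \ref{conv2} compare our conventions with those printed in \cite{Xu1}.

\subsection*{A conserved two-form}
The substance of the theorem is that $\Gamma$ is Poisson. To a family of Hermitian matrices $A$ and unitary matrices $k_\pm$ we attach a two-form $\Omega(A;k_+,k_-)$ on the parameter space. Let $C_\pm$ be the connection matrices of \eqref{ode} along the positive and negative real axes, and let $B$ be the block diagonal part of $A$. Our main step is the identity
\[
\Omega(A;h_+C_+,h_-C_-)=\Omega(B;h_+,h_-)
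\]
for all families of block diagonal unitary matrices $h_\pm$ (Proposition \ref{key}). The two sides are the limits, as $r\to\infty$ and as $r\to0$, of an expression on the upper half of the circle $|z|=r$ which does not depend on $r$.

Applying the identity $n-1$ times takes us from $A$ to its diagonal part, for which the form is zero. On a coadjoint orbit, the form we started from is half the difference of the two symplectic forms to be compared (Lemma \ref{orbit}). Hence these are equal.

The argument treats all orbits alike, regular or not. Apart from textbook facts, it quotes only the formula for the symplectic forms on the leaves of $\U(n)^*$. The facts needed about \eqref{ode} are proved in Section \ref{sec:stokes}.

\subsection*{Relation to earlier work}
In \cite{Xu1}, the Poisson property is deduced from the symplectic nature of the irregular Riemann-Hilbert map on extended moduli spaces, whose extension to non-regular $\lambda$ is outlined there. The deduction uses dynamical $r$-matrices and the results of Enriquez-Etingof-Marshall \cite{EEM}. A second route is taken in \cite{Xu2,Xu3}. There $\Gamma$ is identified with a regularized limit of Boalch's maps, computed in Gelfand-Zeitlin coordinates from the asymptotics of confluent hypergeometric functions, and compared with the map of \cite{AM}. The present proof needs no moduli spaces, $r$-matrices, special functions or angle coordinates, and it uses none of the linearization theorems of \cite{GW,B1,AM}. We neither use nor reprove the further results of \cite{Xu1} on complex reductive groups and Drinfeld twists.

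The work closest in method is Woodhouse's calculation of symplectic forms in terms of Stokes data \cite{Wo}, on which Boalch's proof for regular $\lambda$ \cite{B1} is based, together with the similar calculation of Krichever \cite{K}. The integrand of our two-form, and the idea of contour integration with a boundary term at each Stokes ray, come from these papers. We make two changes. First, we keep only the imaginary part of the trace, which vanishes on ${\rm u}(n)$ as in the Manin triple of Lu-Weinstein \cite{LW}. The real axis then contributes nothing, and a half circle with one Stokes ray is enough. Second, we do not evaluate the contributions of the two poles. We recognize each as the same two-form for an equation with $\lambda=0$, so that they cancel along the chain. This is why repeated eigenvalues of $\lambda$ cost no extra work. The idea of measuring the difference of the two leafwise symplectic forms by a globally defined two-form goes back to Alekseev \cite{A}.

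\section{Gelfand-Zeitlin systems}\label{sec:gz}
\subsection{Gelfand-Zeitlin maps and torus actions}
The Gelfand-Zeitlin map $\tau$ sends $A\in\Herm(n)$ to the list of the eigenvalues $\tau_1^{(k)}\le\dots\le\tau_k^{(k)}$ of all its corners $A^{(k)}$. Its multiplicative version $\mu$, on $\Herm^+(n)$, lists the logarithms of these eigenvalues.

Let $\Herm_0(n)$ be the set where the eigenvalues of consecutive corners interlace strictly, and let $\Herm_0^+(n)=\Herm_0(n)\cap\Herm^+(n)$. For $k<n$, a diagonal matrix $t\in\U(k)$ acts on both sets by
\[
t\bullet A=\Ad_{U^{-1}tU}A,
\]
for any $U\in\U(k)$ with $\Ad_UA^{(k)}=\diag(\tau_1^{(k)},\dots,\tau_k^{(k)})$. These are the Gelfand-Zeitlin torus actions.

\subsection{Maps compatible with Gelfand-Zeitlin systems}
The following criterion is due to Xu \cite[Section 2.3]{Xu1}. We include a short proof.

\begin{pro}\label{gz}
Suppose that maps $C_k\colon\Herm(k)\to\U(k)$ satisfy, for $2\le k\le n$,
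\begin{enumerate}
\item[(a)] $C_k(\Ad_sA)=\Ad_sC_k(A)$ for all $s\in\U(k-1)$;
\item[(b)] $(\Ad_{C_k(A)}e^A)^{(k-1)}=e^{A^{(k-1)}}$.
\end{enumerate}
Then the map $\Gamma$ of \eqref{Gamma} satisfies $\mu\circ\Gamma=\tau$, and $\Gamma(t\bullet A)=t\bullet\Gamma(A)$ on $\Herm_0(n)$.
\end{pro}

\begin{proof}
Write $C(A)=\phi_k\psi_k$, where $\phi_k\in\U(k)$ is the product of the first $k$ factors. By (b) and descending induction on $k$,
\begin{equation}\label{corner}
\Gamma(A)^{(k)}=\Ad_{\phi_k}e^{A^{(k)}}.
\end{equation}
Hence $\mu\circ\Gamma=\tau$. Now let $s=U^{-1}tU\in\U(k)$, so that $t\bullet A=\Ad_sA$. Replacing $A$ by $\Ad_sA$ leaves $A^{(k)}$, and therefore $\phi_k$, unchanged. By (a), it conjugates $\psi_k$ by $s$. Thus
\[
\Gamma(t\bullet A)=\Ad_{\phi_ks\psi_k}e^A=\Ad_{\phi_ks\phi_k^{-1}}\Gamma(A).
\]
This is $t\bullet\Gamma(A)$, since by \eqref{corner} the matrix $U\phi_k^{-1}$ diagonalizes $\Gamma(A)^{(k)}$ with the eigenvalues in increasing order.
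\end{proof}

\section{Gelfand-Zeitlin via Stokes phenomenon}\label{sec:stokes}
We study \eqref{ode} with $A\in\Herm(n)$ and
\[
\lambda=iu,\qquad u=\diag(u_1,\dots,u_n),\qquad u_1\ge\dots\ge u_n\ \text{ real}.
\]
Blocks of matrices are taken with respect to the eigenspaces of $u$, and $B$ denotes the block diagonal part of $A$. We write $\delta$ for the differential with respect to parameters, with $z$ and $\lambda$ held fixed.

We work on $\HH=\{z\ne0:\im z\ge0\}$, which is simply connected and is bounded by the open half-lines $\R_+$ and $\R_-$. On $\HH$ take $0\le\arg z\le\pi$ and $\log(-z)=\log z-\pi i$, and set
\[
E_\pm^A(z)=(\pm z)^{A/2\pi i}.
\]
Then $E_\pm^A$ is unitary on $\R_\pm$, and $E_+^A=E_-^Ae^{A/2}$. Uniformly on $\HH$,
\begin{equation}\label{Ebound}
E_\pm^A,\ (E_\pm^A)^{-1}=O(1),\qquad \delta E_\pm^A=O\big(1+\big|\log|z|\big|\big).
\end{equation}
The first bound holds because $|z|^{A/2\pi i}$ is unitary. The second follows from it and from $\delta e^Y=\int_0^1e^{sY}\,\delta Y\,e^{(1-s)Y}ds$.

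\subsection{Canonical solutions}
The next lemma is classical, see e.g.\ \cite{Wa}. We prove it because we need repeated eigenvalues and derivatives in $A$.

\begin{lem}\label{canonical}
Equation \eqref{ode} has invertible solutions
\[
F_\infty=H_\infty E_+^A,\qquad F_\pm=H_\pm e^{-\lambda/z}E_\pm^B
\]
on $\HH$, depending smoothly on $A$, such that
\begin{align*}
H_\infty-1,\ \delta H_\infty&=O(1/|z|)&&\text{as }z\to\infty,\\
H_\pm-1,\ \delta H_\pm&=O(|z|)&&\text{as }z\to0\text{ with }\pm\re z\ge0.
\end{align*}
They are determined by the conditions $H_\infty\to1$ along $\R_+$ and $H_\pm\to1$ along $\R_\pm$.
\end{lem}

\begin{proof}
On the half-line in question, the factor to the right of $H$ is unitary. So the constant ratio of two such solutions tends to $1$, which proves uniqueness.

For existence, use the Hilbert-Schmidt norm on matrices. Let $A$ range over a complex neighbourhood of a given Hermitian matrix, so small that $\ad_A/2\pi i$ and $\ad_B/2\pi i$ stay within $1/2$ of skew-adjoint operators. We construct the functions $H$ holomorphically in $A$, with uniform bounds on $H-1$. The bounds on $\delta H$ then follow from Cauchy's estimates.

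For $H_\infty=\sum_{m\ge0}h_mz^{-m}$ with $h_0=1$, the equation reads $(m+\ad_A/2\pi i)h_m=-\lambda h_{m-1}$. The operator on the left has an inverse of norm at most $2/m$. Hence the series converges for all $z\ne0$.

For $H_+$, put $w=1/z$ and $E(w)=e^{-\lambda w}w^{-B/2\pi i}$. Let $Y$ be the block off-diagonal matrix with $[\lambda,Y]=(B-A)/2\pi i$. The substitution $F=(1+Y/w)\,G\,E$ turns \eqref{ode} into
\[
\partial_w(E^{-1}GE)=E^{-1}RGE,\qquad\text{with } R(w)=O(|w|^{-2}).
\]
It is therefore enough to solve
\begin{equation}\label{volterra}
G(w)=1-\int_0^\infty\Ad_{E(w)E(w+t)^{-1}}\big(R(w+t)G(w+t)\big)\,dt
\end{equation}
on the region $\re w\ge0$, $|w|\ge w_0$. Here $E(w)E(w+t)^{-1}=e^{\lambda t}(1+t/w)^{B/2\pi i}$, where $e^{\lambda t}$ is unitary and $\re(1+t/w)\ge1$. So the operator $\Ad$ in \eqref{volterra} has norm $O(|1+t/w|^{1/2})$. Since $|w+t|\ge(|w|+t)/2$, the integral is bounded by a constant times
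\[
\sup\|G\|\int_0^\infty|w|^{-1/2}(|w|+t)^{-3/2}dt=\frac{2}{|w|}\sup\|G\|.
\]
For large $w_0$, iteration of \eqref{volterra} thus converges uniformly to a solution $G=1+O(1/|w|)$. It is continuous, holomorphic in $A$, and holomorphic in $w$ in the interior. Set $H_+=(1+Y/w)G$ and continue $F_+$ analytically to $\HH$. Replacing $(z,\lambda)$ by $(-z,-\lambda)$ in this construction gives $H_-$.
\end{proof}

\subsection{Connection matrices}
Both functions $H_\infty E_\pm^A$ solve \eqref{ode}. Define the connection matrices $C_\pm=C_\pm(A)$ by
\begin{equation}\label{Cpm}
H_\infty E_\pm^A=F_\pm C_\pm.
\end{equation}
Their properties are the same as for regular $\lambda$, cf.\ \cite{B1}.

\begin{pro}\label{connection}
{\rm(a)} The solution $F_\pm$ is unitary on $\R_\pm$. The maps $C_\pm$ are smooth, take values in $\U(n)$, and are equivariant under conjugation by block diagonal unitary matrices.

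{\rm(b)} The matrix $S:=F_-^{-1}F_+=C_-e^{A/2}C_+^{-1}$ is block upper triangular, with block diagonal part $e^{B/2}$.
\end{pro}

\begin{proof}
(a) The coefficient of \eqref{ode} is skew-Hermitian for real $z$. So $F^*F$ is constant on each half-line, for every solution $F$. Letting $z$ tend to $0$ or $\infty$ shows that $F_\pm$ and $H_\infty E_\pm^A$ are unitary on $\R_\pm$. Hence $C_\pm$ is unitary. Smoothness and equivariance follow from the smoothness and uniqueness in Lemma \ref{canonical}.

(b) At $z=ir$ we have $e^{-\lambda/z}=e^{-u/r}$, and so
\[
S-e^{B/2}=(E_-^B)^{-1}\,e^{u/r}\,(H_-^{-1}H_+-1)\,e^{-u/r}\,E_+^B.
\]
Conjugation by $e^{u/r}$ multiplies the $(j,l)$ entry by $e^{(u_j-u_l)/r}$, which is at most $1$ in the blocks on and below the diagonal. The outer factors are block diagonal and bounded. Hence these blocks of the constant matrix $S-e^{B/2}$ are $O(r)$ as $r\to0$, and they vanish.
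\end{proof}

\subsection{Gelfand-Zeitlin via connection matrices}\label{chain}
Adding a scalar $c$ to $\lambda$ multiplies all canonical solutions by $e^{-c/z}$ and does not change the connection matrices. We may therefore assume $b_k=0$. Then $\lambda_k$ has the form considered above, $F_0=F_+$, and $C_k=C_+$. Since $C_+e^AC_+^{-1}=S^*S$, Proposition \ref{connection} gives both hypotheses of Proposition \ref{gz}. Thus \emph{$\Gamma$ is smooth and intertwines the Gelfand-Zeitlin maps and torus actions.}

It is convenient to write the whole chain in size $n$. For $A\in\Herm(n)$, put
\[
A_k=A^{(k)}\oplus\diag(A_{k+1,k+1},\dots,A_{nn}).
\]
So $A_n=A$, and $A_1$ is diagonal. Extend $\lambda_k$ by zeros. Its blocks then have sizes $k-1$ and $n-k+1$, and the block diagonal part of $A_k$ is $A_{k-1}$. Let $C_k^\pm$ and $S_k$ be the matrices of Proposition \ref{connection} for the pair $(\lambda_k,A_k)$, and let $C_1^\pm=1$. The equation for this pair is the direct sum of the $k\times k$ equation and of scalar equations. Hence $C_k^\pm\in\U(k)$ and $C_k^+=C_k(A^{(k)})$. Define
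\begin{equation}\label{KX}
K_k^\pm=C_1^\pm\cdots C_k^\pm\in\U(k),\qquad X_k=K_k^-\,e^{A_k/2}\,(K_k^+)^{-1}.
\end{equation}

\begin{lem}\label{cholesky}
The matrix $X_n$ is upper triangular with positive diagonal, and $\Gamma(A)=X_n^*X_n$.
\end{lem}

\begin{proof}
By Proposition \ref{connection}(b), $X_k=K_{k-1}^-S_k(K_{k-1}^+)^{-1}$ is block upper triangular with block diagonal part $X_{k-1}$. Since $X_1=e^{A_1/2}$, the first claim follows by induction. The second holds because $K_n^\pm$ are unitary and $K_n^+=C(A)$.
\end{proof}

\begin{rmk}\label{conv1}
For non-regular $\lambda$, the exponent $B$ is the projection of $A$ to the centralizer of $\lambda$, as in the monodromy relation of \cite[Proposition 3.5]{Xu1}. The half-plane printed in \cite[Section 3.2]{Xu1} is centred on a Stokes ray. Turning it by $-\pi/2$ gives our Stokes sector, the one for which $S$ is upper triangular, as required there. Our branch of the logarithm is the one used in the unitarity argument of \cite{B1}, on which \cite{Xu1} relies. For $a_k-b_k=i$, the substitution $z\mapsto1/z$ gives the conventions of \cite{Xu3}.
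\end{rmk}

\section{Relation to Poisson Lie groups}\label{sec:poisson}
We identify $\Herm(n)$ with ${\rm u}(n)^*$ by the pairing $2\im\tr(A\xi)$, $\xi\in{\rm u}(n)$. The group $\U(n)^*$ consists of the upper triangular matrices $X$ with positive diagonal, and we identify it with $\Herm^+(n)$ by $X\mapsto X^*X$. The derivative of this map at $1$ is $Z\mapsto Z+Z^*$. So the Lie algebra of $\U(n)^*$ is paired with ${\rm u}(n)$ by $2\im\tr((Z+Z^*)\xi)=4\im\tr(Z\xi)$.

The symplectic leaves of the two spaces are the unitary conjugacy classes $\cO_\Lambda$ of $\Lambda$ and $\cO_\Lambda^+$ of $e^\Lambda$, for real diagonal $\Lambda$. At points $A\in\cO_\Lambda$ and $P=X^*X\in\cO_\Lambda^+$, the symplectic forms are
\begin{equation}\label{leaves}
\omega([\xi,A],V)=2\im\tr(\xi V),\qquad
\omega^+([\xi,P],V)=4\im\tr\big(\xi\,X^{-1}\delta X(V)\big).
\end{equation}
Here $\xi\in{\rm u}(n)$, $V$ is tangent to the leaf, and $\delta X(V)$ is the derivative of $X$ along $V$. The first formula is the Kostant-Kirillov-Souriau form. The second is the standard description of the Poisson structure of $\U(n)^*$ by the dressing action; see \cite{LW} and the last lemma of \cite[Section 2]{B1}. Rescaling the pairing multiplies both forms by the same constant.

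For matrix valued one-forms $\alpha,\beta$, we write $\langle\alpha,\beta\rangle=\im\tr(\alpha\wedge\beta)$, that is,
\[
\langle\alpha,\beta\rangle(v,w)=\im\tr\big(\alpha(v)\beta(w)-\alpha(w)\beta(v)\big).
\]
This pairing is antisymmetric and invariant under conjugation. It vanishes when $\alpha$ and $\beta$ are both skew-Hermitian.

Let $g,p$ be smooth maps from a manifold to $\U(n)$, and let $A=g\Lambda g^{-1}$ and $P=X^*X=pe^\Lambda p^{-1}$. Then $\delta A=[\delta g\,g^{-1},A]$ and $\delta P=[\delta p\,p^{-1},P]$. Antisymmetrizing \eqref{leaves}, we find that $\omega$ and $\omega^+$ pull back to
\begin{equation}\label{forms}
\langle\delta g\,g^{-1},\delta A\rangle\qquad\text{and}\qquad2\langle\delta p\,p^{-1},X^{-1}\delta X\rangle.
\end{equation}

By \eqref{Gamma}, $\Gamma$ maps $\cO_\Lambda$ into $\cO_\Lambda^+$. A standard covering argument reduces Theorem \ref{main} to a comparison of these two forms.

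\begin{lem}\label{criterion}
If $\Gamma^*\omega^+=\omega$ on every $\cO_\Lambda$, then $\Gamma$ is a Poisson diffeomorphism.
\end{lem}

\begin{proof}
As $\omega$ is nondegenerate, $\Gamma\colon\cO_\Lambda\to\cO_\Lambda^+$ is an immersion. Both orbits are copies of the same complex flag manifold, which is compact, connected and simply connected. So this map is a covering, and hence a diffeomorphism. It follows that $\Gamma$ is bijective.

For any $V\in\Herm(n)$, put $\xi=C(A)^{-1}dC_A(V)\in{\rm u}(n)$. Then
\[
d\Gamma_A(V)=\Ad_{C(A)}\,d\exp_A(V+[\xi,A]),
\]
and $d\exp_A$ is injective on $\Herm(n)$. If $d\Gamma_A(V)=0$, then $V=-[\xi,A]$ is tangent to the orbit, and so $V=0$. Thus $\Gamma$ is a diffeomorphism. It maps leaves symplectically onto leaves, so it is Poisson.
\end{proof}

\begin{rmk}\label{conv2}
The identification $X\mapsto X^*X$ is that of \cite{B1}. In \cite{Xu1} it is printed as $X\mapsto(X^*X)^{1/2}$, but the square root has to be omitted. Indeed, for $n=2$ the map $\Gamma$ commutes with conjugation by $\diag(e^{it},1)$, whose Hamiltonians are multiples of $A_{11}$ and $\log(X^*X)_{11}$. If $X^*X$ were $\Gamma(A)^2$, the latter would be $\log(e^{A_{11}}\tr e^A-\det e^A)$, which is not an affine function of $A_{11}$ on a regular orbit.
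\end{rmk}

\section{A conserved two-form}\label{sec:form}
We return to a general $\lambda=iu$ as in Section \ref{sec:stokes}. From now on $A$ is a smooth map from a manifold $M$ to $\Herm(n)$, and $\delta$ is the differential on $M$. A prime denotes $\partial_z$. All estimates are made at a fixed point of $M$.

\subsection{Unitary pairs of solutions}
A \emph{unitary pair} consists of two invertible solutions $\Phi_+,\Phi_-$ of \eqref{ode} on $\HH$, depending smoothly on the point of $M$, such that $\Phi_\pm$ is unitary on $\R_\pm$. Its \emph{ratio} $T=\Phi_-^{-1}\Phi_+$ does not depend on $z$. Put
\[
\eta_\pm=\Phi_\pm^{-1}\delta\Phi_\pm,\qquad\theta=T^{-1}\delta T.
\]
For $r>0$ and $z_0\in\HH$, define a two-form on $M$ by
\begin{equation}\label{Omega}
\Omega=\im\Big(\int_r^{z_0}\tr(\eta_+\wedge\eta_+')\,dz+\int_{z_0}^{-r}\tr(\eta_-\wedge\eta_-')\,dz-\tr\big(\theta\wedge\eta_+(z_0)\big)\Big).
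\end{equation}
By Cauchy's theorem, the choice of paths in $\HH$ does not matter.

\begin{lem}\label{conserved}
The form $\Omega$ depends neither on $r$ nor on $z_0$.
\end{lem}

\begin{proof}
On $\R_\pm$, both $\eta_\pm$ and $\eta_\pm'$ are skew-Hermitian, so $\tr(\eta_\pm\wedge\eta_\pm')$ is real. This gives independence of $r$. From $\eta_+=T^{-1}\eta_-T+\theta$ we get
\[
\tr(\eta_+\wedge\eta_+')=\tr(\eta_-\wedge\eta_-')+\tr(\theta\wedge\eta_+').
\]
Hence the expression in parentheses has zero derivative in $z_0$.
\end{proof}

Differentiating \eqref{ode} along $M$ gives $\eta_\pm'=\Phi_\pm^{-1}\,\delta A\,\Phi_\pm/(2\pi iz)$. Taking $z_0=ir$ and integrating along $z=re^{i\varphi}$, we obtain, for every $r>0$,
\begin{equation}\label{arc}
\Omega=\frac1{2\pi}\int_0^\pi\langle\delta\Phi\,\Phi^{-1},\delta A\rangle\,d\varphi-\langle\theta,\eta_+(ir)\rangle.
\end{equation}
Here $\Phi$ stands for $\Phi_+$ when $\varphi<\pi/2$, and for $\Phi_-$ when $\varphi>\pi/2$.

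\begin{defi}
For smooth maps $k_\pm\colon M\to\U(n)$, the functions $E_\pm^Ak_\pm^{-1}$ form a unitary pair for equation \eqref{ode} with $\lambda=0$. Its ratio is $k_-e^{A/2}k_+^{-1}$. We denote its two-form by $\Omega(A;k_+,k_-)$.
\end{defi}

\subsection{Comparison of the two poles}

\begin{pro}\label{key}
Let $h_\pm\colon M\to\U(n)$ be smooth and block diagonal. Then
\[
\Omega(A;h_+C_+,h_-C_-)=\Omega(B;h_+,h_-).
\]
\end{pro}

\begin{proof}
By Proposition \ref{connection}, $\Phi_\pm=F_\pm h_\pm^{-1}$ is a unitary pair, with ratio $T=h_-Sh_+^{-1}$. We show that both sides equal its two-form $\Omega$.

\emph{Large $r$.} By \eqref{Cpm}, $\Phi_\pm=H_\infty\Psi_\pm$, where $\Psi_\pm=E_\pm^A(h_\pm C_\pm)^{-1}$ is the pair defining the left side. The two pairs have the same ratio. By Lemma \ref{canonical} and \eqref{Ebound}, on $|z|=r$ we have
\[
\delta\Phi_\pm\Phi_\pm^{-1}=\delta\Psi_\pm\Psi_\pm^{-1}+O(r^{-1}\log r),\qquad
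\eta_+=\Psi_+^{-1}\delta\Psi_++O(r^{-1}).
\]
So the expressions \eqref{arc} for the two pairs differ by $O(r^{-1}\log r)$. Neither depends on $r$, so they are equal.

\emph{Small $r$.} Now let $\Psi_\pm=E_\pm^Bh_\pm^{-1}$ be the pair defining the right side, with ratio $T_0=h_-e^{B/2}h_+^{-1}$. Then $\Phi_\pm=H_\pm e^{-\lambda/z}\Psi_\pm$. The form $\delta\Psi_\pm\Psi_\pm^{-1}$ is block diagonal, so it commutes with $e^{-\lambda/z}$. On the quarter circle where $\Phi_\pm$ is used, we therefore have
\[
\delta\Phi_\pm\Phi_\pm^{-1}=\delta H_\pm H_\pm^{-1}+\Ad_{H_\pm}(\delta\Psi_\pm\Psi_\pm^{-1})=\delta\Psi_\pm\Psi_\pm^{-1}+O(r|\log r|).
\]
Moreover $\langle\delta\Psi_\pm\Psi_\pm^{-1},\delta A\rangle=\langle\delta\Psi_\pm\Psi_\pm^{-1},\delta B\rangle$, again because the first argument is block diagonal.

It remains to compare the boundary terms. At $z=ir$,
\[
\langle\theta,\eta_+\rangle=\langle\theta,\Psi_+^{-1}\delta\Psi_+\rangle
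+\big\langle e^{-u/r}(\Psi_+\theta\Psi_+^{-1})e^{u/r},\,H_+^{-1}\delta H_+\big\rangle.
\]
By Proposition \ref{connection}(b), $\theta$ is block upper triangular with block diagonal part $T_0^{-1}\delta T_0$. So the first term equals $\langle T_0^{-1}\delta T_0,\Psi_+^{-1}\delta\Psi_+\rangle$, which is the boundary term of the pair $\Psi_\pm$. In the second term, $\Psi_+\theta\Psi_+^{-1}$ is bounded and block upper triangular. Conjugation by $e^{-u/r}$ multiplies each of its nonzero entries by a factor $e^{(u_l-u_j)/r}\le1$. Since $H_+^{-1}\delta H_+=O(r)$, the second term is $O(r)$.

Thus the expressions \eqref{arc} for the two pairs differ by $O(r|\log r|)$, and again they are equal.
\end{proof}

\section{Symplectic geometry of the orbits}\label{sec:end}
\subsection{The two-form on a coadjoint orbit}
Fix a real diagonal matrix $\Lambda$. Take $M=\U(n)$, with variable $g$, and $A=g\Lambda g^{-1}$.

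\begin{lem}\label{orbit}
Let $k_\pm\colon M\to\U(n)$ be smooth, and put $T=k_-e^{A/2}k_+^{-1}$ and $p=k_+g$. Then
\[
2\,\Omega(A;k_+,k_-)=\langle\delta g\,g^{-1},\delta A\rangle-2\langle\delta p\,p^{-1},T^{-1}\delta T\rangle.
\]
\end{lem}

\begin{proof}
Put $q=k_-g$ and $a=e^{\Lambda/2}$. The one-forms $\gamma=g^{-1}\delta g$ and $\beta=q^{-1}\delta q$ are skew-Hermitian. The pair in question and its ratio are
\[
\Phi_+=gE_+^\Lambda p^{-1},\qquad\Phi_-=gE_-^\Lambda q^{-1},\qquad T=qap^{-1}.
\]
We use \eqref{Omega} with $r=z_0=1$, so that the first integral is absent.

Let $\gamma_z=(E_-^\Lambda)^{-1}\gamma E_-^\Lambda$. Then
\[
\eta_-=q(\gamma_z-\beta)q^{-1},\qquad\gamma_z'=\frac{[\gamma_z,\Lambda]}{2\pi iz},\qquad\gamma_1=a\gamma a^{-1},\qquad\gamma_{-1}=\gamma.
\]
Since $\tr(\gamma_z\wedge[\gamma_z,\Lambda])$ is independent of $z$, and $\langle\beta,\gamma\rangle=0$, we get
\[
\im\int_1^{-1}\tr(\eta_-\wedge\eta_-')\,dz=\tfrac12\langle\gamma,[\gamma,\Lambda]\rangle+\langle\beta,a\gamma a^{-1}\rangle.
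\]
Next, $\theta=pa^{-1}\beta ap^{-1}-\delta p\,p^{-1}$ and $\eta_+(1)=p\gamma p^{-1}-\delta p\,p^{-1}$. Since $\langle\delta p\,p^{-1},p\gamma p^{-1}\rangle=0$,
\[
\langle\theta,\eta_+(1)\rangle=\langle\beta,a\gamma a^{-1}\rangle+\langle\delta p\,p^{-1},\theta\rangle.
\]
Subtract this from the previous identity, and use $\delta A=g[\gamma,\Lambda]g^{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Keep $M$ and $A$ as above, and recall the matrices \eqref{KX}. For $2\le k\le n$, the matrices $K_{k-1}^\pm\in\U(k-1)$ are block diagonal for $\lambda_k$. Proposition \ref{key}, applied to $(\lambda_k,A_k)$ with $h_\pm=K_{k-1}^\pm$, gives
\[
\Omega(A_n;K_n^+,K_n^-)=\Omega(A_{n-1};K_{n-1}^+,K_{n-1}^-)=\dots=\Omega(A_1;1,1).
\]
The last form is zero. Indeed, $A_1$ is diagonal, so every one-form in \eqref{Omega} is a scalar multiple of $\delta A_1$, and $\tr(\delta A_1\wedge\delta A_1)=0$.

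Now apply Lemma \ref{orbit} with $k_\pm=K_n^\pm$. Then $T=X_n$ and $p=C(A)g$, and we obtain
\[
\langle\delta g\,g^{-1},\delta A\rangle=2\langle\delta p\,p^{-1},X_n^{-1}\delta X_n\rangle.
\]
By Lemma \ref{cholesky}, $X_n\in\U(n)^*$ and $X_n^*X_n=\Gamma(A)=pe^\Lambda p^{-1}$. So by \eqref{forms}, the two sides are the pullbacks of $\omega$ and $\Gamma^*\omega^+$ under the surjective submersion $\U(n)\to\cO_\Lambda$, $g\mapsto g\Lambda g^{-1}$. Hence $\Gamma^*\omega^+=\omega$ on $\cO_\Lambda$.

As $\Lambda$ was arbitrary, Lemma \ref{criterion} shows that $\Gamma$ is a Poisson diffeomorphism. Its compatibility with the Gelfand-Zeitlin systems was proved in Section \ref{chain}. \qed

\begin{rmk}
If $u_1>\dots>u_n$, then $B$ is diagonal and $S\in\U(n)^*$. A single application of Proposition \ref{key} gives $\Omega(A;C_+,C_-)=0$, and the same argument shows that $A\mapsto S$ is a Poisson diffeomorphism. This recovers Boalch's Ginzburg-Weinstein isomorphisms \cite[Theorem 2]{B1}.
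\end{rmk}

\end{document}
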